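\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the long-time convergence\\
of the Adaptive Biasing Force method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Leli\`evre, Otto, Rousset and Stoltz on
the exponential convergence of the Adaptive Biasing Force dynamics
(see~\cite{LORS}), with the same hypotheses and constants. One integration by
parts shows that the adaptive bias acts as an orthogonal projection. The
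derivative of the conditional entropy is then obtained in one line, for an
arbitrary reaction coordinate. The proof uses no optimal transport.
\end{abstract}

\section{Introduction}

Section~\ref{sec:free} defines the free energy associated with a reaction
coordinate, and Section~\ref{sec:abf} describes the adaptive dynamics which
computes it. Section~\ref{sec:pde} presents the idea of our proof and compares
it with earlier ones.

\subsection{Free energy and mean force}\label{sec:free}

A molecular system at inverse temperature $\beta$ is described by a Gibbs
measure proportional to $e^{-\beta V(x)}\,dx$ on an open subset $\cD$ of $\R^n$
or $\T^n$, where $\T=\R/\mathbb{Z}$. Its slow motion is followed through a
\emph{reaction coordinate} $\xi$ from $\cD$ onto $\cM=\R$ or $\cM=\T$.
Throughout the paper,
\[
\text{\textbf{[H1]}\quad $\xi$ is smooth and $\nabla\xi$ vanishes nowhere on $\cD$.}
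\]
Let $\sigma_z$ be the surface measure on $\Sigma_z=\{\xi=z\}$. The quantity to
be computed is the \emph{free energy}
\[
A(z)=-\beta^{-1}\ln\int_{\Sigma_z}e^{-\beta V}|\nabla\xi|^{-1}\,d\sigma_z,
\]
which is supposed finite. Conditioning the Gibbs measure on $\xi=z$ gives the
probability measure
$d\mu_{\infty,z}=e^{\beta(A(z)-V)}|\nabla\xi|^{-1}d\sigma_z$. The \emph{mean
force} $A'$ is an average with respect to this measure:
\begin{equation}\label{eq:mean}
\boxed{A'(z)=\int_{\Sigma_z}F\,d\mu_{\infty,z},\qquad
F=b\cdot\nabla V-\beta^{-1}\Div b,\qquad b=\frac{\nabla\xi}{|\nabla\xi|^2}.}
\end{equation}
This classical formula is recovered in Section~\ref{sec:orth}. We refer
to~\cite{book} for the physical background.

\subsection{The Adaptive Biasing Force dynamics}\label{sec:abf}

The Adaptive Biasing Force (ABF) method (see~\cite{DP,HC}) estimates $A'$
during the simulation and uses the estimate to cancel the average force along
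$\xi$. The version analyzed in~\cite{LORS} is
\begin{equation}\label{eq:sde}
\boxed{
\begin{aligned}
dX_t&=-\frac{\nabla V+\big((W'-A_t')\circ\xi\big)\nabla\xi
 +\beta^{-1}\nabla\ln|\nabla\xi|^2}{|\nabla\xi|^2}(X_t)\,dt
 +\frac{\sqrt{2\beta^{-1}}}{|\nabla\xi|(X_t)}\,dB_t,\\
A_t'(z)&=\E\big(F(X_t)\,\big|\,\xi(X_t)=z\big).
\end{aligned}}
\end{equation}
Here $B_t$ is a Brownian motion in $\R^n$, $A_t'$ is the \emph{biasing force},
and $W$ is a smooth confining potential on $\cM$ with
$Z^\xi=\int_\cM e^{-\beta W}<\infty$.

\subsection{A PDE formulation and presentation of the argument}\label{sec:pde}

Let $\psi(t,\cdot)$ be the density of $X_t$. The density of $\xi(X_t)$ and the
law of $X_t$ given $\xi(X_t)=z$ are
\[
\psi^\xi(t,z)=\int_{\Sigma_z}\psi\,|\nabla\xi|^{-1}\,d\sigma_z,\qquad
d\mu_{t,z}=\frac{\psi\,|\nabla\xi|^{-1}\,d\sigma_z}{\psi^\xi(t,z)}.
\]
This is the content of the co-area formula (see~\cite{EG}): for $f$ nonnegative
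or $\psi$-integrable,
\begin{equation}\label{eq:coarea}
\int_\cD f\,\psi=\int_\cM\Big(\int_{\Sigma_z}f\,d\mu_{t,z}\Big)\psi^\xi(t,z)\,dz.
\end{equation}
We work with the Fokker--Planck equation of~\eqref{eq:sde}:
\begin{equation}\label{eq:pde}
\boxed{
\begin{aligned}
\partial_t\psi&=\Div\Big(|\nabla\xi|^{-2}\psi\,
\big[\beta^{-1}\nabla\ln\psi+\nabla V+\big((W'-A_t')\circ\xi\big)\nabla\xi\big]\Big),\\
A_t'(z)&=\int_{\Sigma_z}F\,d\mu_{t,z}.
\end{aligned}}
\end{equation}

The convergence theorem~\cite[Theorem~1]{LORS} is an estimate on a given
regular solution of~\eqref{eq:pde}, and we keep this framework
(see~\cite[Section~1.3]{LORS}). By a \emph{regular solution} we mean a smooth
positive probability density $\psi$ for which the usual entropy calculus is
valid: $\psi^\xi$, $A_t'$ and $A$ are smooth; the conditional averages of $F$,
the entropies and their dissipations are finite; time derivatives commute with
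integrals; and integrations by parts against $\psi$ or $e^{-\beta V}$ leave no
boundary terms. Every smooth positive solution is regular if $\cD=\T^n$ and the
data are smooth. For existence and uniqueness when $\xi(x)=x_1$, we refer
to~\cite{JLR}.

The central quantity is the entropy $E_m$ of $\mu_{t,z}$ relative to
$\mu_{\infty,z}$, averaged over $z$. In~\cite{LORS}, its derivative is found by
subtracting that of the marginal entropy from that of the total entropy. This
requires a formula for the derivative of a surface integral, the equation for
$\psi^\xi$, and a representation of $A_t'-A'$ (Lemmas~7--9 there). The
representation is substituted twice, and two of the five terms which arise are
compared by a Cauchy--Schwarz inequality on each $\Sigma_z$. Finally $A_t'-A'$
is bounded by means of couplings on $\Sigma_z$ and the Otto--Villani
theorem~\cite{OV}. Variants of the dynamics were later studied
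in~\cite{LM,AL,LMM}. These works also appeal to~\cite{OV}, and they take
Cartesian coordinates for $\xi$ in order to lighten the computations.

We differentiate $E_m$ directly. Its derivative is minus the scalar product of
two vector fields: the bracket in~\eqref{eq:pde}, and the gradient of
$\ln(d\mu_{t,z}/d\mu_{\infty,z})$. Each is the sum of \emph{the same} field $w$
and a field of the form $(g\circ\xi)\nabla\xi$, and $w$ is orthogonal to all
fields of this form (Lemma~\ref{lem:orth}). The product therefore has just two
terms, see~\eqref{eq:identity}. The decay of $E_m$ is thus proved without the
equation for $\psi^\xi$, without the two other entropies, and without
differentiating a surface integral. A curved reaction coordinate takes no more
work than a Cartesian one. A few lines of calculus in one variable
(Lemma~\ref{lem:herbst}) replace the Otto--Villani theorem.

Several ingredients are borrowed. The functional $E_m$ and the differential
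inequality~\eqref{eq:ode} at which we arrive are those of~\cite{LORS}.
Lemma~\ref{lem:orth} carries the same information as~\cite[Lemma~9]{LORS}; the
gain comes from stating it as an orthogonality relation and decomposing the
equation accordingly. Conforti, Lacker and Pal~\cite{CLP} interpret conditional
expectations in a drift as projections, for a related dynamics whose marginals
stay fixed, and the term $\|w\|^2$ below is an analogue of their projected
Fisher information. Lemma~\ref{lem:herbst} is the argument of Herbst
(see~\cite{Ledoux}) combined with the duality of Bobkov and G\"otze~\cite{BG}.
It amounts to a transport inequality with linear cost, which is the form used
in~\cite{LM}.

\section{Statement of the results}

We fix the notation for entropies in Section~\ref{sec:ent}. The hypotheses and
the theorem follow in Section~\ref{sec:cv}.

\subsection{Relative entropies and Fisher information}\label{sec:ent}

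For probability measures $\eta\ll\nu$, set
\[
H(\eta|\nu)=\int\ln\frac{d\eta}{d\nu}\,d\eta,\qquad
I(\eta|\nu)=\int\Big|\nabla\ln\frac{d\eta}{d\nu}\Big|^2d\eta.
\]
On $\Sigma_z$ the gradient is $P\nabla$, where $P$ is the orthogonal projection
onto $(\nabla\xi)^\perp$. One has $H\ge0$ and, for densities, the
Csisz\'ar--Kullback inequality $\|\eta-\nu\|_{L^1}^2\le2H(\eta|\nu)$. We say
that $\nu$ satisfies the logarithmic Sobolev inequality LSI($\rho$) if
$2\rho\,H(\eta|\nu)\le I(\eta|\nu)$ for every $\eta\ll\nu$.

The expected limits of $\psi^\xi$ and $\psi$ are the probability densities
\[
\psi^\xi_\infty=(Z^\xi)^{-1}e^{-\beta W},\qquad
\psi_\infty=(\psi^\xi_\infty\circ\xi)\,e^{\beta(A\circ\xi-V)}.
\]
The \emph{total}, \emph{macroscopic} and \emph{microscopic} entropies are
\[
E(t)=H(\psi|\psi_\infty),\qquad E_M(t)=H(\psi^\xi|\psi^\xi_\infty),\qquad
E_m(t)=\int_\cM H(\mu_{t,z}|\mu_{\infty,z})\,\psi^\xi(t,z)\,dz.
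\]
We also write $I_M(t)=I(\psi^\xi|\psi^\xi_\infty)$.

\subsection{Convergence of the adaptive dynamics}\label{sec:cv}

From now on $\psi$ is a regular solution of~\eqref{eq:pde}. Its marginal
evolves autonomously (this is~\cite[Proposition~1]{LORS}).

\begin{proposition}[Evolution of the marginal]\label{prop:marg}
Under \textup{[H1]},
$\partial_t\psi^\xi=\partial_z\big(W'\psi^\xi+\beta^{-1}\partial_z\psi^\xi\big)$
on $\cM$.
\end{proposition}

The theorem has three further hypotheses, with finite constants $m,M$ and
$\rho,I_0,r>0$:
\begin{align*}
&\text{\textbf{[H2]}\quad $|\nabla\xi|\le m$ and $|P\nabla F|\le M$ on $\cD$;}\\
&\text{\textbf{[H3]}\quad each $\mu_{\infty,z}$, $z\in\cM$, satisfies LSI($\rho$);}\\
&\text{\textbf{[H4]}\quad $I_M(t)\le I_0\,e^{-2\beta^{-1}rt}$ for all $t\ge0$.}
\end{align*}
Hypothesis [H2] limits the coupling between $\xi$ and the other variables, and
[H3] measures the speed of mixing at fixed $\xi$. By
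Proposition~\ref{prop:marg}, [H4] concerns only $W$ and the initial marginal.
For instance, it holds with $r=4\pi^2$ if $\cM=\T$ and $W=0$
(see~\cite[Corollary~1]{LORS}).

\begin{theorem}[Exponential convergence]\label{th:main}
Assume \textup{[H1]--[H4]}. Set $\kappa=\rho m^{-2}$ and
$\lambda=\beta^{-1}\min(\kappa,r)$. The following hold for all $t\ge0$.
\begin{enumerate}
\item[\textup{(i)}] The microscopic entropy obeys
\begin{equation}\label{eq:duhamel}
\sqrt{E_m(t)}\le e^{-\kappa t/\beta}\sqrt{E_m(0)}
+\frac{M}{\sqrt{2\rho}}\int_0^te^{-\kappa(t-s)/\beta}\sqrt{I_M(s)}\,ds.
\end{equation}
In particular,
\begin{align*}
\sqrt{E_m(t)}&\le2\max\bigg(\sqrt{E_m(0)},\,
 \frac{\beta M}{|\kappa-r|}\sqrt{\frac{I_0}{2\rho}}\bigg)e^{-\lambda t}
 &&\text{if }\kappa\ne r,\\
\sqrt{E_m(t)}&\le\bigg(\sqrt{E_m(0)}+M\sqrt{\frac{I_0}{2\rho}}\;t\bigg)e^{-\lambda t}
 &&\text{if }\kappa=r.
\end{align*}
\item[\textup{(ii)}] The total entropy obeys
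\[
\tfrac12\|\psi(t,\cdot)-\psi_\infty\|_{L^1(\cD)}^2\le E(t)
\le E_m(t)+\frac{I_0}{2r}\,e^{-2\beta^{-1}rt}.
\]
Hence $\sqrt{E}$ and $\|\psi-\psi_\infty\|_{L^1(\cD)}$ are $O(e^{-\lambda t})$,
with an additional factor $1+t$ if $\kappa=r$.
\item[\textup{(iii)}] The biasing force obeys
\begin{equation}\label{eq:force}
\int_\cM|A_t'-A'|^2(z)\,\psi^\xi(t,z)\,dz\le\frac{2M^2}{\rho}\,E_m(t).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[A case of equality]
Take $\beta=1$, $\cD=\R^2$, $\xi(x,y)=x$, $V=\frac12x^2+\frac\rho2(y-x)^2$ and
$W=\frac r2x^2$, so that $m=1$ and $M=\rho$. The Gaussian density proportional
to $\exp\big(-\frac r2(x-p)^2-\frac\rho2(y-x-q)^2\big)$ has $A_t'=x-\rho q$,
and the bracket in~\eqref{eq:pde} is the constant vector $(rp,\rho q)$. This
density is therefore a solution when $\dot p=-rp$ and $\dot q=-\rho q+rp$.
Since $E_m=\rho q^2/2$ and $I_M=r^2p^2$, equality holds in~\eqref{eq:duhamel}
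if $p(0),q(0)>0$. For $\rho=r$ one finds $q(t)=(q(0)+rp(0)t)e^{-rt}$. As $q$ is
the mean of the Gaussian variable $y-x$, the factor linear in $t$ can be
removed neither from (i) nor from (ii).
\end{remark}

\section{Proofs}

Multiplying $V$ and $W$ by $\beta$ and dividing time by $\beta$ multiplies
$A$, $A_t'$, $F$ and $M$ by $\beta$, and leaves $m$, $\rho$, $r$ and $I_0$
unchanged. It is thus enough to treat $\beta=1$.

We write $\phi=\psi^\xi$ and $\phi_\infty=\psi^\xi_\infty$. A function $g$ on
$\cM$ is identified with $g\circ\xi$, so that $\nabla g=g'\,\nabla\xi$. At a
fixed time, vector fields on $\cD$ are given the scalar product
\[
\langle v,\tilde v\rangle=\int_\cD v\cdot\tilde v\;|\nabla\xi|^{-2}\psi,
\]
with norm $\|\cdot\|$. By~\eqref{eq:coarea},
$\langle g\nabla\xi,\tilde g\nabla\xi\rangle=\int_\cM g\tilde g\,\phi$ for
functions $g,\tilde g$ on $\cM$.

\subsection{An orthogonality relation and the proof of
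Proposition~\ref{prop:marg}}\label{sec:orth}

Define
\[
\boxed{w=\nabla\ln\frac{\psi\,e^{V}}{\phi}-A_t'\,\nabla\xi.}
\]
In the simple case $\xi(x,y)=x$, with conditional density $f=\psi/\phi$, the
first component of $w$ is $\partial_x\ln f+(\partial_xV-A_t')$. Both terms have
mean zero under $f\,dy$: the first because $\int f\,dy=1$, the second by the
definition of $A_t'$. Here is the general statement.

\begin{lemma}[Orthogonality]\label{lem:orth}
For every $g\in C_c^\infty(\cM)$, $\langle w,g\nabla\xi\rangle=0$.
\end{lemma}

\begin{proof}
Since $b\cdot\nabla\xi=1$ and $\Div b=b\cdot\nabla V-F$,
\begin{align*}
\Div(g\psi b)&=\big(g'+g\,b\cdot\nabla\ln(\psi e^V)-gF\big)\psi\\
&=g\,(b\cdot w)\,\psi+g\,(A_t'-F)\,\psi+(g\phi)'\,\frac{\psi}{\phi}.
\end{align*}
The left-hand side has integral zero over $\cD$. By~\eqref{eq:coarea}, the
three terms on the right have integrals $\langle w,g\nabla\xi\rangle$, zero (by
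the definition of $A_t'$) and $\int_\cM(g\phi)'=0$.
\end{proof}

This computation does not involve the time evolution, so it applies to the
density $\psi_\infty$, with $\int F\,d\mu_{\infty,z}$ in place of $A_t'$. In
that case $w=\big(A'-\int F\,d\mu_{\infty,z}\big)\nabla\xi$, and the lemma is
exactly the mean force formula~\eqref{eq:mean}.

Now let
\[
\ell=\ln\frac{\psi\,e^{V-A}}{\phi},\qquad
u=\partial_z\ln\frac{\phi}{\phi_\infty}=\frac{\phi'}{\phi}+W',\qquad
\delta=A_t'-A'.
\]
The restriction of $\ell$ to $\Sigma_z$ is $\ln(d\mu_{t,z}/d\mu_{\infty,z})$.
Thus $E_m=\int_\cD\ell\,\psi$, while $I_M=\int_\cM u^2\phi$. Substituting the
definition of $w$ in~\eqref{eq:pde} and in $\nabla\ell$ gives
\begin{equation}\label{eq:split}
\boxed{\partial_t\psi=\Div\big(|\nabla\xi|^{-2}\psi\,(w+u\nabla\xi)\big),\qquad
\nabla\ell=w+\delta\,\nabla\xi.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
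For $g\in C_c^\infty(\cM)$, \eqref{eq:split} and Lemma~\ref{lem:orth} give
\[
\frac{d}{dt}\int_\cM g\,\phi=-\langle w+u\nabla\xi,\,g'\nabla\xi\rangle
=-\int_\cM g'\,u\,\phi.
\]
Hence $\partial_t\phi=(u\phi)'=(W'\phi+\phi')'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection{The biasing force}\label{sec:force}

\begin{lemma}[Herbst; Bobkov--G\"otze]\label{lem:herbst}
Let $\eta\ll\nu$ be probability measures on a Riemannian manifold, where $\nu$
satisfies \textup{LSI($\rho$)}. If $G$ is of class $C^1$, is integrable for
both measures, and satisfies $|\nabla G|\le M$, then
\[
\Big|\int G\,d\eta-\int G\,d\nu\Big|^2\le\frac{2M^2}{\rho}\,H(\eta|\nu).
\]
\end{lemma}

\begin{proof}
We may suppose that $G$ is bounded (replace it by $k\tanh(G/k)$ and let
$k\to\infty$) and that $\int G\,d\nu=0$. Let $\Lambda(s)=\ln\int e^{sG}d\nu$
and $d\nu_s=e^{sG-\Lambda(s)}d\nu$. By LSI($\rho$), for $s\neq0$,
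\[
\frac{d}{ds}\frac{\Lambda(s)}{s}=\frac{H(\nu_s|\nu)}{s^2}\le\frac{M^2}{2\rho}.
\]
Since $\Lambda(s)/s\to0$ as $s\to0$, it follows that
$\Lambda(s)\le M^2s^2/(2\rho)$ for all real $s$. Therefore
\[
0\le H(\eta|\nu_s)=H(\eta|\nu)-s\int G\,d\eta+\Lambda(s)
\le H(\eta|\nu)-s\int G\,d\eta+\frac{M^2}{2\rho}s^2.
\]
The last polynomial in $s$ thus has a nonpositive discriminant, which is the
claim.
\end{proof}

Apply the lemma on $\Sigma_z$ to $G=F$, $\eta=\mu_{t,z}$ and
$\nu=\mu_{\infty,z}$, as [H2] and [H3] permit. By~\eqref{eq:mean}, this gives
$\delta(z)^2\le\frac{2M^2}{\rho}H(\mu_{t,z}|\mu_{\infty,z})$. Integration
against $\phi$ proves~(iii).

\subsubsection{The microscopic entropy}\label{sec:micro}

The functions $u$ and $\delta$ belong to $L^2(\phi\,dz)$ by [H4] and~(iii). The
dissipation $\|\nabla\ln(\psi/\psi_\infty)\|^2$ is finite, so
$w=\nabla\ln(\psi/\psi_\infty)-(u+\delta)\nabla\xi$ has finite norm. By
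density, Lemma~\ref{lem:orth} extends to $g=u$ and $g=\delta$.

Conservation of mass gives
$\int_\cD\psi\,\partial_t\ell=\int_\cD\partial_t\psi-\int_\cM\partial_t\phi=0$.
Hence, by~\eqref{eq:split} and orthogonality,
\begin{equation}\label{eq:identity}
\boxed{\frac{dE_m}{dt}=\int_\cD\ell\,\partial_t\psi
=-\langle w+u\nabla\xi,\;w+\delta\nabla\xi\rangle
=-\|w\|^2-\int_\cM u\,\delta\,\phi.}
\end{equation}
Since $Pw=P\nabla\ell$, [H2] and [H3] yield
\[
\|w\|^2\ge m^{-2}\int_\cD|P\nabla\ell|^2\psi
=m^{-2}\int_\cM I(\mu_{t,z}|\mu_{\infty,z})\,\phi\ge2\kappa E_m.
\]
We bound the last term of~\eqref{eq:identity} by the Cauchy--Schwarz inequality
and~(iii), and obtain
\begin{equation}\label{eq:ode}
\frac{dE_m}{dt}\le-2\kappa E_m+\frac{2M}{\sqrt{2\rho}}\sqrt{E_m\,I_M}.
\end{equation}
For $\varepsilon>0$, the derivative of $\sqrt{e^{2\kappa t}E_m+\varepsilon}$ is
thus at most $Me^{\kappa t}\sqrt{I_M/(2\rho)}$. Integrating and letting
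$\varepsilon\to0$ proves~\eqref{eq:duhamel}. The two explicit bounds follow
from [H4], because $\int_0^te^{-\kappa(t-s)}e^{-rs}\,ds$ is at most
$e^{-\lambda t}/|\kappa-r|$ if $\kappa\ne r$, and equals $te^{-\lambda t}$ if
$\kappa=r$. This proves~(i).

\subsubsection{The total entropy}

Integrating $\ln(\psi/\psi_\infty)=\ell+\ln(\phi/\phi_\infty)$ against $\psi$
gives $E=E_m+E_M$. In view of the Csisz\'ar--Kullback inequality, only $E_M$
remains to be estimated. If $\phi_\infty$ satisfies a logarithmic Sobolev
inequality, as it does when $\cM=\T$, then [H4] gives $E_M=O(e^{-2rt})$ at
once. Such an inequality is not among the hypotheses, so we supply an argument
which uses [H4] alone. This step is left implicit in~\cite{LORS}.

\begin{lemma}\label{lem:macro}
Under \textup{[H1]} and \textup{[H4]},
$E_M(t)=\int_t^\infty I_M(s)\,ds\le\frac{I_0}{2r}e^{-2rt}$.
\end{lemma}

\begin{proof}
Let $h_t=\phi(t,\cdot)/\phi_\infty$. Proposition~\ref{prop:marg} reads
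$\phi_\infty\partial_th_t=(\phi_\infty h_t')'$, so that
\begin{equation}\label{eq:convex}
\frac{d}{dt}\int_\cM\Theta(h_t)\,\phi_\infty
=-\int_\cM\Theta''(h_t)\,|h_t'|^2\,\phi_\infty
\end{equation}
for the functions $\Theta$ considered below. The choice
$\Theta(s)=\Phi(s)=s\ln s-s+1$ gives $dE_M/dt=-I_M$. It therefore suffices to
show that $E_M(t_j)\to0$ along some sequence $t_j\to\infty$.

The functions $\Theta_k=\sqrt{\Phi^2+k^2}-k$ are convex, satisfy
$(\Phi-k)_+\le\Theta_k\le\Phi$, and tend to $0$ as $k\to\infty$. As
$|\Theta_k'|\le|\Phi'|$, they require no more decay in~\eqref{eq:convex} than
$\Phi$ does. By~\eqref{eq:convex} and dominated convergence,
\[
\sup_{t\ge0}\int_\cM(\Phi(h_t)-k)_+\,\phi_\infty
\le\int_\cM\Theta_k(h_0)\,\phi_\infty\xrightarrow[k\to\infty]{}0.
\]
So the family $\Phi(h_t)$ is uniformly integrable for $\phi_\infty\,dz$, and so
is $h_t\le\Phi(h_t)+2$.

Next, $4\int_\cM|(\sqrt{h_t})'|^2\phi_\infty=I_M(t)\to0$, so the oscillation of
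$\sqrt{h_t}$ on each compact interval tends to $0$. Since
$\int_\cM h_t\phi_\infty=1$, the values $h_t(0)$ stay bounded. Along some
sequence $t_j\to\infty$, the functions $h_{t_j}$ thus converge pointwise to a
constant $c$. Uniform integrability gives
$c=\lim\int_\cM h_{t_j}\phi_\infty=1$, and then
$E_M(t_j)=\int_\cM\Phi(h_{t_j})\phi_\infty\to\Phi(1)=0$.
\end{proof}

This proves~(ii) and completes the proof of Theorem~\ref{th:main}.

\appendix

\section{Vector-valued reaction coordinates}

In~\cite[Remark~5]{LORS}, the extension of~\eqref{eq:sde} to several reaction
coordinates with non-orthogonal gradients is left open. Our argument indicates
which diffusion matrix to use. Let $\beta=1$, let $\xi$ take values in $\R^d$
or $\T^d$, and suppose that the $n\times d$ matrix $\nabla\xi$ has rank $d$.
Define $A$, $\phi$ and the conditional measures with
$\det(\nabla\xi^{\top}\nabla\xi)^{-1/2}$ in place of $|\nabla\xi|^{-1}$. Set
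\[
b=\nabla\xi\,(\nabla\xi^{\top}\nabla\xi)^{-1},\qquad
F_i=b_i\cdot\nabla V-\Div b_i,\qquad a=bb^{\top}+P,
\]
where the $b_i$ are the columns of $b$ and $P$ is the orthogonal projection
onto the tangent space of the level set. The matrix $a$ belongs to a family
proposed by Leli\`evre, Santet and Stoltz~\cite[Remark~2]{LSS}. Consider a
regular solution of
\[
\partial_t\psi=\Div\Big(\psi\,a\big[\nabla\ln\psi+\nabla V
+\nabla\xi\,(\nabla_zW-\Gamma_t)\big]\Big),\qquad
\Gamma_t(z)=\int_{\Sigma_z}F\,d\mu_{t,z}.
\]
Assume [H3], and that $|P\nabla(e\cdot F)|\le M$ for all unit vectors
$e\in\R^d$. Then \eqref{eq:duhamel} holds with $\kappa=\rho$, and
\eqref{eq:force} holds with $\Gamma_t-\nabla_zA$ in place of $A_t'-A'$.

To see this, put $\langle v,\tilde v\rangle=\int_\cD v\cdot a\tilde v\,\psi$
and $w=\nabla\ln(\psi e^V/\phi)-\nabla\xi\,\Gamma_t$. We have $a\nabla\xi=b$
and $b^{\top}\nabla\xi=\mathrm{Id}$. For $\R^d$-valued functions $g,\tilde g$
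of $z$, it follows that
$\langle\nabla\xi\,g,\nabla\xi\,\tilde g\rangle=\int g\cdot\tilde g\,\phi$ and
\[
\Div(\psi\,bg)=(bg)\cdot w\,\psi+g\cdot(\Gamma_t-F)\,\psi
+\Div_z(g\phi)\,\frac{\psi}{\phi}.
\]
Hence $\langle w,\nabla\xi\,g\rangle=0$ as in Lemma~\ref{lem:orth}, and
\eqref{eq:identity} holds with $u=\nabla_z\ln(\phi/\phi_\infty)$ and
$\delta=\Gamma_t-\nabla_zA$. Lemma~\ref{lem:herbst}, applied to $e\cdot F$ for
each unit vector $e$, gives~\eqref{eq:force}. Finally $a\ge P$ gives
$\|w\|^2\ge2\rho E_m$, and \eqref{eq:duhamel} follows as in
Section~\ref{sec:micro}.

\end{document}
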